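\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BWT}{\mathit{BWT}}
\newcommand{\ABWT}{\mathit{ABWT}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}

\title{Choosing the order in the Burrows-Wheeler Transform:\\ a tight logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burrows-Wheeler Transform (BWT) sorts the rotations of a word, and the number of runs in its output governs the size of run-length compressed indices. Other orders give other transformations, such as the Alternating BWT (ABWT) and the generalized BWTs of [Giancarlo et al., 2019]. We determine how much can be gained by choosing the order, and how much of this gain can be found efficiently. First, on a word of length $n$, the numbers of runs of any two of these transformations differ by a factor $O(\log n)$, even if one of them is applied to the reversed word. This is tight. For reversal and for alphabet reordering the known upper bound was $O(\log^2 n)$. Second, it is NP-hard to approximate the minimum number of runs over all alphabet orders within a factor $c\log n$, for some constant $c>0$; only APX-hardness was known. Hence, unless P${}={}$NP, an arbitrary order has the best possible approximation ratio, up to a constant factor. The same threshold holds for choosing a generalized BWT over three letters. Over two letters we give an $O(\sqrt{\log n})$-approximation.
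\end{abstract}

\section{Introduction}

The transformation of Burrows and Wheeler~\cite{BW94} was designed in 1994 as a step of a text compressor, and it later became the basis of compressed full-text indices. For repetitive texts its key parameter is the number $r$ of equal-letter runs in the output, since $O(r)$ words of memory suffice to count and locate patterns~\cite{GNP20}.

The lexicographic order is only one way to sort the rotations. Chapin and Tate~\cite{CT98} experimented with reordering the alphabet. Gessel, Restivo and Reutenauer~\cite{GRR12} introduced the Alternating $\BWT$, which reverses the alphabet order at every other position. Giancarlo, Manzini, Restivo, Rosone and Sciortino~\cite{ABWT} showed that the $\ABWT$ supports backward search, and studied the class of transformations $\BWT_K$, where a tuple $K$ of alphabet orders is used cyclically. In the still larger class of context adaptive transformations~\cite{GMRS19}, the alphabet order may depend on the whole common prefix of the two rotations. Two questions follow naturally. How much better than another can one of these transformations be? And can a good one be found for a given word?

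On the first question, Kempa and Kociumaka~\cite{KK20} proved that $r=O(\delta\log^2 n)$, where the substring complexity $\delta=O(r)$ depends neither on the order nor on the reading direction. So reordering the alphabet or reversing the word changes $r$ by a factor $O(\log^2 n)$. Giuliani et al.~\cite{GIL21} found words for which reversal changes $r$ by a factor $\Omega(\log n)$, and left the gap open. The same two bounds are quoted in recent work~\cite{SF26}; see also~\cite{BFG26}.

On the second question, Bentley, Gibney and Thankachan~\cite{BGT20} proved that finding the best alphabet order is APX-hard, and noted that every order is an $O(\log^2 n)$-approximation. The whole range between a constant and $\log^2 n$ remained possible. In contrast, over a constant alphabet the best context adaptive transformation can be found in linear time~\cite{GMRS19}, although it may need a separate alphabet order at every node of the suffix tree.

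In this paper we answer both questions up to constant factors. We attach to a word $w$ a number $\kappa(w)$, independent of the order and invariant under reversal, and we prove that every context adaptive transformation produces between $\kappa(w)+1$ and $O(\kappa(w)\log n)$ runs (Theorem~\ref{th:upper}). This closes the gap above. The factor $\log n$ is attained between the $\BWT$ and the $\ABWT$, in both directions, on binary words.

We then show that this factor cannot be recovered in polynomial time. It is NP-hard to approximate the minimum number of runs within $c\log n$, whether one chooses an alphabet order for the $\BWT$, an alphabet order for the $\ABWT$, a tuple $K$, or one of the local orderings of~\cite{GMRS19} (Theorem~\ref{th:alphabet}). For tuples of unrestricted length, three letters are enough (Theorem~\ref{th:ternary}). In all these cases the approximation threshold is therefore $\Theta(\log n)$. Binary words are an exception, since they admit an $O(\sqrt{\log n})$-approximation (Theorem~\ref{th:binary}).

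Our upper bound charges runs to steps at which a weight is halved, an idea used for irreducible LCP values in~\cite{KMP09,KK20}. The argument of~\cite{KK20} pays a logarithm at each of $\log n$ length scales. We concentrate the weights around a suffixient set~\cite{DGL23}, and use a maximal inequality of Hardy--Littlewood type to pass from one scale to the next at constant average cost. The hardness results use Fibonacci words, whose good behaviour under the $\BWT$~\cite{MRS03} is known to be fragile~\cite{GIL21}. We turn this fragility into a test of an ordering constraint.

\section{Preliminaries}

Let $w=w[0]\cdots w[n-1]$, $n\ge2$, be a \emph{primitive} word over an alphabet $\Sigma$, that is, a word whose $n$ rotations are distinct. This includes the words ending with a unique end-of-string symbol $\$$. We write $w^R$ for the reverse of $w$ and $\epsilon$ for the empty word. Logarithms are in base $2$.

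We extend $w$ periodically to all integer positions, and a \emph{factor} of $w$ is a finite factor of this extension. A factor $x$ is \emph{left special} if $ax$ is a factor for at least two letters $a$, \emph{right special} if $xc$ is a factor for at least two letters $c$, and \emph{bispecial} if it is both. By primitivity, special factors are shorter than $n$.

A \emph{run} of a finite word is a maximal block of equal letters. We often use the fact that overwriting an interval of a word with copies of one letter adds at most two runs.

Extension graphs are a standard tool in Combinatorics on Words~\cite{BDD15}. We use them to define our measure.

\begin{definition}
The \emph{extension graph} of a factor $x$ is the bipartite graph with a left vertex $a$ for each factor $ax$, a right vertex $c$ for each factor $xc$, and an edge $(a,c)$ for each factor $axc$. Let $\comp(x)$ be its number of connected components, and let
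$$
\kappa(w)=\sum_{x}\bigl(\comp(x)-1\bigr),
$$
where $x$ ranges over the distinct factors of $w$, including $\epsilon$.
\end{definition}

Extension graphs have no isolated vertices, so only bispecial factors contribute and the sum is finite. Reversal exchanges the two sides of each graph, hence $\kappa(w^R)=\kappa(w)$.

\section{BWT, Alternating BWT and their generalizations}

For $0\le q<n$, the \emph{row} $q$ is the infinite word $w[q]w[q+1]\cdots$, and its \emph{last symbol} is $w[q-1]$, the last letter of the rotation starting at $q$.

\begin{definition}[\cite{GMRS19}]
A \emph{context adaptive order} $\pi$ assigns a linear order $\pi_x$ on $\Sigma$ to each $x\in\Sigma^*$. Two words with longest common prefix $x$ are compared by applying $\pi_x$ to their next letters. The corresponding transformation sorts the rows of $w$ and outputs the column $L$ of their last symbols. We denote by $r_\pi(w)$ the number of runs of $L$.
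\end{definition}

Under every such order, the rows prefixed by a word $x$ are consecutive. We denote this interval by $I(x)$.

Given a tuple $K=(\pi_0,\ldots,\pi_{k-1})$ of alphabet orders, the transformation $\BWT_K$ of~\cite{ABWT} uses $\pi_{|x|\bmod k}$ in the context $x$. We write $r_K(w)$ for its number of runs, and we allow any order as $\pi_0$. The case $k=1$ is the $\BWT$. The case $k=2$, with $\pi_1$ the reverse of $\pi_0$, is the $\ABWT$. In a \emph{local ordering}~\cite{GMRS19}, $\pi_x$ depends only on the last $h$ letters of $x$, for a fixed $h$.

To treat these cases together, let $\mathcal P_h$ be the class of orders in which $\pi_x$ depends only on $|x|$ and on the last $\min(h,|x|)$ letters of $x$.

\begin{example}\label{ex:small}
Let $w=\mathtt{abaabac}$. The $\BWT$ outputs $\mathtt{bcabaaa}$ if $\ta<\tb<\tc$, and $\mathtt{bbcaaaa}$ if $\ta<\tc<\tb$. The extension graphs of $\ta$ and $\mathtt{aba}$ have two components and all the others are connected, so $\kappa(w)=2$.
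\end{example}

\section{Comparing the runs of two transformations}

In this section we show that $\kappa=\kappa(w)$ determines $r_\pi(w)$ up to a factor $O(\log n)$. We start with the lower bound.

\begin{lemma}\label{lem:lower}
For every context adaptive order $\pi$, it is $r_\pi(w)\ge\kappa+1$.
\end{lemma}

\begin{proof}
List the right vertices of the extension graph of $x$ in the order $\pi_x$. At least $\comp(x)-1$ consecutive pairs $c,c'$ lie in different components. For such a pair, the last row of $I(xc)$ and the first row of $I(xc')$ are adjacent and have different last symbols. Their longest common prefix is $x$, so different factors give different run boundaries.
\end{proof}

In particular, the second order in Example~\ref{ex:small} is optimal. The set in the next lemma is a suffixient set in the sense of~\cite{DGL23}. Bounds on its size in terms of the runs of the ordinary $\BWT$ appear in~\cite{DGL23,NRU25}.

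\begin{lemma}\label{lem:marks}
There is a set $\Gamma$ of at most $2\kappa$ positions modulo $n$ such that every factor $xc$, with $x$ right special and $c\in\Sigma$, has an occurrence whose last letter is at a position of $\Gamma$.
\end{lemma}

\begin{proof}
Call such a factor $xc$ \emph{maximal} if there is no letter $a$ for which $axc$ is a factor and $ax$ is right special. Each factor in the statement is a suffix of a maximal one, so one position for each maximal factor suffices.

If $xc$ is maximal, all the neighbours of $c$ in the extension graph of $x$ have degree one. So $c$ is the only right vertex of its component, and $\comp(x)\ge2$ because $x$ is right special. Hence $x$ gives at most $\comp(x)\le2(\comp(x)-1)$ maximal factors.
\end{proof}

We now put weights on the rows. Let $E$ be the set of the integers $e$ such that $e$ or $e-1$ belongs to $\Gamma$ modulo $n$. Let $E_0=E\cap[0,n)$ and $s=|E_0|$, so that $1\le s\le\min(4\kappa,n)$. For $e\in E_0$ and $\ell\ge0$, let
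$$
Y(e,\ell)=w[e-\ell]\cdots w[e-1].
$$
For $j\ge0$, define
$$
\omega_j(q)=\sum_{e\in E}2^{-|q-e|/2^j},\qquad
\mu_j(x)=\sum_{q\in I(x)}\omega_j(q).
$$
Note that $\omega_j$ is positive, has period $n$, and is nondecreasing in $j$. Let $\mu_j(x,a)$ be the part of $\mu_j(x)$ that comes from the rows with last symbol $a$.

\begin{lemma}\label{lem:weights}
For every $j\ge0$, factor $x$ and letter $a$:
\begin{enumerate}
\item $\mu_j(\epsilon)\le 4s\,2^j$;
\item $\mu_j(ax)\le 2^{1/2^j}\mu_j(x,a)$;
\item there are at most $4\mu_j(x)$ pairs $(e,\ell)$, with $e\in E_0$ and $\ell\le2^{j+1}$, such that $x$ is a prefix of $Y(e,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu_j(\epsilon)=s\sum_{d\in\mathbb Z}2^{-|d|/2^j}\le s(1+2^{j+1}/\ln2)\le4s\,2^j$. Property~2 follows from $\omega_j(q-1)\le2^{1/2^j}\omega_j(q)$. For Property~3, a pair $(e,\ell)$ gives the row $q=(e-\ell)\bmod n$ of $I(x)$, and the element $q+\ell$ of $E$ contributes at least $1/4$ to $\omega_j(q)$. Different pairs give different terms of $\mu_j(x)$.
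\end{proof}

The following lemma is the key step. It shows that, at a suitable length, replacing $\mu_j$ with $\mu_{j+1}$ costs only a constant per element of $E_0$ on average.

\begin{lemma}\label{lem:scale}
For every $j\ge0$ there is an integer $\ell_j\in[2^j,2^{j+1})$ such that
$$
\sum_{e\in E_0}\log\frac{\mu_{j+1}(Y(e,\ell_j))}{\mu_j(Y(e,\ell_j))}\le 64s .
$$
\end{lemma}

\begin{proof}
For $e\in E_0$ and $\ell\in[2^j,2^{j+1})$, let $R(e,\ell)=\mu_{j+1}(Y(e,\ell))/\mu_j(Y(e,\ell))\ge1$. Fix $\lambda\ge1$. Among the words $Y(e,\ell)$ with $R(e,\ell)>\lambda$, let $Z$ be the set of those that are minimal in the prefix order. The intervals $I(z)$, $z\in Z$, are disjoint. By Properties~3 and~1 of Lemma~\ref{lem:weights}, the number of pairs with $R(e,\ell)>\lambda$ is at most
$$
4\sum_{z\in Z}\mu_j(z)\le\frac4\lambda\sum_{z\in Z}\mu_{j+1}(z)\le\frac4\lambda\,\mu_{j+1}(\epsilon)\le\frac{32s\,2^j}{\lambda}.
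$$
For $R\ge1$, the value $\log R$ is at most the number of integers $i\ge0$ with $R>2^i$. Summing over $\lambda=1,2,4,\ldots$ we get $\sum_{e,\ell}\log R(e,\ell)\le64s\,2^j$. One of the $2^j$ values of $\ell$ therefore contributes at most $64s$.
\end{proof}

Let $J=\lceil\log n\rceil$ and $\ell_{-1}=0$. A length $\ell<\ell_J$ has \emph{level} $j$ if $\ell_{j-1}\le\ell<\ell_j$. Since $\ell_J\ge n$, the length of every special factor has a level. A pair $(e,\ell)$, with $e\in E_0$ and $\ell$ of level $j$, is \emph{light} if
$$
\mu_j\bigl(Y(e,\ell),\,w[e-\ell-1]\bigr)\le\tfrac12\,\mu_j\bigl(Y(e,\ell)\bigr).
$$

\begin{lemma}\label{lem:light}
There are $O(\kappa\log n)$ light pairs.
\end{lemma}

\begin{proof}
Let $\ell$ have level $j$. Since $Y(e,\ell+1)=w[e-\ell-1]\,Y(e,\ell)$, Property~2 of Lemma~\ref{lem:weights} gives
$$
\log\mu_j(Y(e,\ell+1))\le\log\mu_j(Y(e,\ell))+2^{-j},
$$
and we can subtract $1$ from the right-hand side if $(e,\ell)$ is light. Level $j$ has fewer than $2^{j+1}$ lengths. So, for a fixed $e$, it contains at most
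$$
\log\mu_j(Y(e,\ell_{j-1}))-\log\mu_j(Y(e,\ell_j))+2
$$
light pairs. The sum of these bounds over $j=0,\ldots,J$ is
$$
\log\frac{\mu_0(\epsilon)}{\mu_J(Y(e,\ell_J))}
+\sum_{j=0}^{J-1}\log\frac{\mu_{j+1}(Y(e,\ell_j))}{\mu_j(Y(e,\ell_j))}+2(J+1).
$$
By Properties~1 and~3, $\mu_0(\epsilon)\le4s$ and $\mu_J(Y(e,\ell_J))\ge1/4$. Summing over $e\in E_0$ and applying Lemma~\ref{lem:scale}, we get at most $s(\log(16s)+66J+2)=O(\kappa\log n)$ light pairs.
\end{proof}

It remains to charge the runs to the light pairs.

\begin{theorem}\label{th:upper}
For every primitive word $w$ of length $n\ge2$, over any alphabet, and every context adaptive order $\pi$,
$$
\kappa(w)+1\le r_\pi(w)=O(\kappa(w)\log n),
$$
where the hidden constant is absolute.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:lower}. The left special factors are closed under taking prefixes, so they form a tree $T$ with root $\epsilon$, in which $x$ is the parent of $xc$. The extension graph of a leaf has at least two left vertices, and all its right vertices have degree one, so it is disconnected. Hence $T$ has at most $\kappa$ leaves.

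An \emph{exit} is a factor $xc$ with $x\in T$ and $xc\notin T$. The intervals of the exits partition the rows. All the rows of an exit have the same last symbol, which we call its \emph{colour}.

For $x\in T$ with $|x|$ of level $j$, let $\lead(x)$ be the letter $a$ that maximizes $\mu_j(x,a)$, with ties broken by a fixed order. Every other letter has at most half of the weight $\mu_j(x)$. An exit $xc$ is \emph{deviant} if its colour is not $\lead(x)$. An edge $(x,xc)$ of $T$ is a \emph{switch} if $\lead(xc)\ne\lead(x)$.

Start from a column filled with $\lead(\epsilon)$. By increasing length, overwrite $I(xc)$ with $\lead(xc)$ for each switch $(x,xc)$, and with the colour of $xc$ for each deviant exit $xc$. The result is $L$. It is therefore enough to show that there are $O(\kappa\log n)$ deviant exits and switches.

Let $xc$ be a deviant exit. Since $I(xc)\ne I(x)$, the factor $x$ is right special, and $xc$ has an occurrence ending at some $i\in\Gamma$. This occurrence is preceded by the colour of $xc$, and $Y(i,|x|)=x$. So the pair $(i,|x|)$ is light. This pair determines $xc$, hence Lemma~\ref{lem:light} bounds the number of deviant exits.

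Now let $(x,xc)$ be a switch. At most $2\kappa$ edges of $T$ leave a node with two or more children. Moreover, $T$ has at most $\kappa$ nodes at each depth, so at most $(J+1)\kappa$ edges have $|xc|\in\{\ell_0,\ldots,\ell_J\}$. We may thus assume that $xc$ is the only child of $x$, and that $|x|$ and $|xc|$ have the same level $j$. Let $a=\lead(x)$; note that $ax$ is a factor.
\begin{enumerate}
\item Suppose that $axc$ is not a factor. In the extension graph of $x$, all the neighbours of $a$ correspond to exits and have degree one. So $a$ is the only left vertex of its component, and $\comp(x)\ge2$. There are at most $\kappa$ such switches.
\item Suppose that $axc$ is a factor. If $ax$ were not right special, we would have $\mu_j(xc,a)=\mu_j(x,a)$, while $\mu_j(xc,b)\le\mu_j(x,b)$ for every $b$. This would give $\lead(xc)=a$. So $ax$ is right special, and $axc$ has an occurrence ending at some $i\in\Gamma$. With $e=(i+1)\bmod n$ we have $Y(e,|xc|)=xc$, preceded by $a\ne\lead(xc)$. The pair $(e,|xc|)$ is light and it determines the switch.
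\end{enumerate}
A second application of Lemma~\ref{lem:light} completes the proof.
\end{proof}

Since $\kappa(w^R)=\kappa(w)$, we obtain the following.

\begin{corollary}\label{cor:ratio}
For any two context adaptive orders $\pi$ and $\pi'$, both $r_\pi(w)$ and $r_\pi(w^R)$ are $O(r_{\pi'}(w)\log n)$.
\end{corollary}

Together with the examples of~\cite{GIL21}, this shows that the worst-case ratio between the numbers of $\BWT$ runs of a word and of its reverse is $\Theta(\log n)$.

\section{Fibonacci words and ordering constraints}

In this section we build words that have few runs if the order satisfies some given constraints, and logarithmically many more runs for each violated constraint.

Let $x_i=\ta$ for $i$ even and $x_i=\tb$ for $i$ odd, and define
$$
C_0=\epsilon,\qquad C_1=\ta,\qquad C_{i+2}=C_i\,x_i\,x_{i+1}\,C_{i+1}.
$$
We use two classical facts about the infinite Fibonacci word $f$ (see~\cite[Chapter~2]{Lot02}). The words $C_i$ are its palindromic prefixes, and they are exactly its bispecial factors. Moreover, $f$ is balanced: for no word $x$ are both $\ta x\ta$ and $\tb x\tb$ factors of $f$.

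Fix $t\ge3$ and let $G=C_t\,\tc$, where $\tc$ is a third letter. Note that $|G|\le2^t$. In the next lemma, $G$ is read as an ordinary finite word.

\begin{lemma}\label{lem:fib}
\leavevmode
\begin{enumerate}
\item For every even $i\le t-3$, the word $C_i\ta$ is a prefix of $C_{i+1}$, the word $C_{i+1}\tb$ is a prefix of $C_{i+2}$, and $\ta C_i\tb$, $\ta C_i\tc$ and $\tb C_{i+1}\ta$ occur in $G$.
\item Sort the nonempty proper suffixes of $G$ lexicographically, under any order of $\{\ta,\tb,\tc\}$, and list the letters preceding them. The list has at most $2t+1$ runs. If $\tc$ is between $\ta$ and $\tb$, it has at most two runs.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $C_ix_i$ and $C_{i+1}$ are prefixes of $C_{i+2}$, so the former is a prefix of the latter. By the recurrence, $x_{i+1}C_ix_i$ occurs in the palindrome $C_{i+2}$, and so does its reverse $x_iC_ix_{i+1}$. For $i<t$, the palindrome $C_t$ starts with $C_ix_i$ and thus ends with $x_iC_i$. This proves Property~1.

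For Property~2, take two suffixes preceded by $\ta$ and $\tb$ respectively, and let $x$ be their longest common prefix. Then $\ta xy$ and $\tb xz$ occur in $G$, for letters $y\ne z$. Since $C_t\ta$ and $C_t\tb$ are factors of $f$, replacing a final $\tc$ in these words by either $\ta$ or $\tb$ gives a factor of $f$. So $x$ is bispecial in $f$, and $x=C_i$ for some $i<t$. Over three letters, each $x$ is the longest common prefix of at most two adjacent pairs of suffixes. Hence the list has at most $2t$ run boundaries.

Now let $\ta<\tc<\tb$. If $y<z$, then $y\in\{\ta,\tc\}$ and $z\in\{\tc,\tb\}$, so $\ta x\ta$ and $\tb x\tb$ are factors of $f$, which is impossible. Thus every suffix preceded by $\tb$ is smaller than every suffix preceded by $\ta$. The order $\tb<\tc<\ta$ reverses the list.
\end{proof}

We now concatenate encoded copies of $G$. For $g=1,\ldots,m$, let $\varphi_g$ be a morphism that maps $\ta,\tb,\tc$ to three distinct words of length $\Lambda$, and let
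\begin{equation}\label{eq:word}
w=\varphi_1(G)\,\varphi_2(G)\cdots\varphi_m(G),
\end{equation}
optionally followed by $\$$. We call $\varphi_g(G)$ the $g$-th \emph{segment}, and the images of its single letters \emph{blocks}. We assume that, for every $g$:
\begin{itemize}
\item[(C1)] the three words $\varphi_g(\ta),\varphi_g(\tb),\varphi_g(\tc)$ have a common prefix $H_g$ that occurs in the circular word $w$ only at the beginning of blocks of the $g$-th segment;
\item[(C2)] $\varphi_g(\ta)$ and $\varphi_g(\tb)$ end with different letters;
\item[(C3)] each block has at most five symbols different from a fixed letter $0$.
\end{itemize}
By (C1), the word $\varphi_1(\tc)$ occurs exactly once, so $w$ is primitive.

\begin{lemma}\label{lem:few}
Let $K$ be a tuple whose length divides $\Lambda$. Let $v$ be the number of indices $g$ for which $\varphi_g(\tc)$ is not between $\varphi_g(\ta)$ and $\varphi_g(\tb)$ in the order defined by $K$. Then $r_K(w)=O(m+vt)$, where the hidden constant is absolute.
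\end{lemma}

\begin{proof}
We cover all the rows whose last symbol is not $0$ with $O(m+vt)$ intervals on which $L$ is constant. Overwriting these intervals in a column of zeros then gives $L$.

The rows that start at the beginning of a block of the $g$-th segment form the interval $I(H_g)$. They correspond to the nonempty suffixes of $G$. Since $|K|$ divides $\Lambda$ and $\tc$ occurs only at the end of $G$, they are sorted like these suffixes, under the order of $\{\ta,\tb,\tc\}$ induced by the three images. Except for the row of $G$ itself, the last symbol of a row is determined by the preceding letter of $G$. By Lemma~\ref{lem:fib}, the intervals $I(H_g)$ contain $O(m+vt)$ runs altogether.

Next, consider a row that starts at offset $d\in[1,\Lambda)$ in a block $\varphi_g(y)$, with $y\in\{\ta,\tb\}$. It belongs to $I(uH_g)$, where $u$ is the suffix of $\varphi_g(y)$ starting at offset $d$. By (C1) and (C2), every row of $I(uH_g)$ starts at offset $d$ in a block $\varphi_g(y)$, except possibly the one in which $H_g$ begins the segment. So this interval contains at most three runs. By (C3), at most $10m$ triples $(g,y,d)$ give a last symbol different from $0$.

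The remaining rows start inside a block $\varphi_g(\tc)$ or at $\$$. At most $5m+1$ of them have a last symbol different from $0$, and we cover them one by one.
\end{proof}

The converse holds for all context adaptive orders. For $i\le t-3$ even, we say that the pair $(g,i)$ is \emph{bad} for $\pi$ if $\varphi_g(C_i\ta)$ is between $\varphi_g(C_i\tb)$ and $\varphi_g(C_i\tc)$.

\begin{lemma}\label{lem:many}
For every context adaptive order $\pi$, the number $r_\pi(w)$ is at least the number of bad pairs.
\end{lemma}

\begin{proof}
Let $(g,i)$ be bad, and let $\alpha\ne\beta$ be the last letters of $\varphi_g(\ta)$ and $\varphi_g(\tb)$. By Lemma~\ref{lem:fib}, both $I(\varphi_g(C_i\tb))$ and $I(\varphi_g(C_i\tc))$ contain a row with last symbol $\alpha$. By the same lemma, there is a row $q_{g,i}$ with prefix $\varphi_g(C_{i+1}\ta)$ and last symbol $\beta$. This row belongs to $I(\varphi_g(C_i\ta))$, so it lies between the other two. Its run is therefore contained in $I(\varphi_g(C_i)H_g)\subseteq I(H_g)$.

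The intervals $I(H_g)$ are disjoint, so different values of $g$ give different runs. If $i'<i$ are even, then $q_{g,i'}$ starts with $\varphi_g(C_{i'+1}\ta)$, whereas $\varphi_g(C_i)$ starts with $\varphi_g(C_{i'+1}\tb)$. Hence $q_{g,i'}$ is not in the run of $q_{g,i}$.
\end{proof}

The experiments reported in~\cite{ABWT} found the $\BWT$ and the $\ABWT$ essentially equivalent as compression tools. In the worst case, their numbers of runs are as far apart as Corollary~\ref{cor:ratio} allows.

\begin{proposition}
There is an infinite family of binary words on which the $\BWT$ has $O(1)$ runs and the $\ABWT$ has $\Theta(\log n)$ runs, and another one on which the roles are exchanged.
\end{proposition}

\begin{proof}
Take $m=1$, $\Lambda=18$ and $H_1=101$. After $H_1$, all the symbols of a block are $0$, except possibly at offsets $6$, $11$ and $17$. There $\varphi_1(\ta)$ has $0,y,0$, the word $\varphi_1(\tb)$ has $1,y,1$, and $\varphi_1(\tc)$ has $0,1-y,0$. Conditions (C1)--(C3) hold. For $y=0$, the middle one of the three words is $\varphi_1(\tc)$ in the lexicographic order and $\varphi_1(\ta)$ in the alternating order. For $y=1$ the opposite holds. Since $\Lambda$ is even, prepending $\varphi_1(C_i)$ does not affect these comparisons. As $n\le18\cdot2^t$, the claim follows from Lemmas~\ref{lem:few} and~\ref{lem:many} and Corollary~\ref{cor:ratio}.
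\end{proof}

\section{Hardness of finding a good order}

We first consider the choice of the alphabet order. An instance of \textsc{Betweenness} is a list of triples $(x,y,z)$ of distinct points. A linear order of the points satisfies a triple if $y$ is between $x$ and $z$. Chor and Sudan~\cite{CS98} proved that, for some constant $\varepsilon>0$, it is NP-hard to distinguish the satisfiable instances from those in which every order violates at least a fraction $\varepsilon$ of the triples.

\begin{theorem}\label{th:alphabet}
There is a constant $c>0$ such that, for every fixed $h$, the following two cases are NP-hard to distinguish, given an integer $R$ and a word $w$ of length $n$ ending with $\$$:
\begin{enumerate}
\item for some alphabet order, with $\$$ smallest, both the $\BWT$ and the $\ABWT$ of $w$ have at most $R$ runs;
\item $r_\pi(w)>cR\log n$ for every order $\pi\in\mathcal P_h$.
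\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mathcal P_h\subseteq\mathcal P_{h+1}$, we may assume that $h$ is even. Take an instance of \textsc{Betweenness} with $M\ge h+2$ triples. Let $m=2M$ and $t=2\lceil\log m\rceil+3$. The alphabet consists of the points, the letters $0$ and $\$$, and new letters $\#_1,\ldots,\#_m$. To each triple $(x,y,z)$ we assign two indices $g$. For the first one we set
$$
\varphi_g(\ta)=\#_g0^hx,\qquad\varphi_g(\tc)=\#_g0^hy,\qquad\varphi_g(\tb)=\#_g0^hz,
$$
and for the second one we exchange $x$ and $z$. Let $w$ be the word~\eqref{eq:word} followed by $\$$. Conditions (C1)--(C3) hold with $H_g=\#_g$ and $\Lambda=h+2$. The construction takes polynomial time, and $n=O(m^4)$.

Suppose that some order of the points satisfies all the triples, and extend it to the whole alphabet with $\$$ smallest. Its reverse also satisfies all the triples, and $\Lambda$ is even. So Lemma~\ref{lem:few} applies with $v=0$ to both the $\BWT$ and the $\ABWT$. They have at most $R=Cm$ runs, for an absolute integer constant $C$.

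Suppose now that every order violates at least $\varepsilon M$ triples. Let $\pi\in\mathcal P_h$ and fix an even $i\le t-3$. For every $g$, the three words $\varphi_g(C_i\ta)$, $\varphi_g(C_i\tb)$, $\varphi_g(C_i\tc)$ branch after a common prefix that has length $\Lambda|C_i|+h+1$ and ends with $0^h$. They are therefore compared by an alphabet order that does not depend on $g$. For each triple $(x,y,z)$ violated by this order, $x$ or $z$ is in the middle, so $(g,i)$ is bad for one of its two indices $g$. There are more than $\log m$ choices of $i$. By Lemma~\ref{lem:many}, $r_\pi(w)\ge\varepsilon M\log m=\Omega(R\log n)$.
\end{proof}

Combining this theorem with Corollary~\ref{cor:ratio}, we obtain the approximation threshold.

\begin{corollary}\label{cor:threshold}
Consider the problem of minimizing the number of runs of a given word over any one of the following classes: the $\BWT$ under all alphabet orders; the $\ABWT$ under all alphabet orders; the transformations $\BWT_K$, with $|K|$ fixed or unrestricted; the local orderings with a fixed context length. Every member of the class is an $O(\log n)$-approximation, and approximating the minimum within $c\log n$ is NP-hard.
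\end{corollary}

Theorem~\ref{th:alphabet} needs a growing alphabet, since otherwise all the alphabet orders can be tried. For the transformations $\BWT_K$ we can instead let the tuple grow.

A \emph{comparison system} over $\Sigma$ has unknown linear orders $<_1,\ldots,<_N$ of $\Sigma$ and a list of constraints of the form
\begin{equation}\label{eq:constraint}
p<_u p'\iff q<_{u'}q',
\end{equation}
where $u<u'$, and $p\ne p'$ and $q\ne q'$ are letters. We assume that every unknown occurs in some constraint.

\begin{lemma}\label{lem:transfer}
Let $\Sigma$ be $\{0,1\}$ or $\{0,1,2\}$. From a comparison system over $\Sigma$ with $m\ge2$ constraints, we can build in polynomial time a primitive word $w$ over $\Sigma$ such that
$$
v\log m\le\min_K r_K(w)=O(m+v\log m),
$$
where $v$ is the minimum number of violated constraints. The same bounds hold if $\$$ is appended to $w$.
\end{lemma}

\begin{proof}
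Let $D=2m+4$, $\Lambda=(N+1)D$ and $t=2\lceil\log m\rceil+3$. If the $g$-th constraint is~\eqref{eq:constraint}, the three images of $\varphi_g$ start with $H_g=10^g1$ and continue with zeros, except at three offsets:
$$
\begin{array}{c|ccc}
 & uD & u'D & \Lambda-1\\ \hline
\varphi_g(\ta) & p & q & 0\\
\varphi_g(\tb) & p' & q & 1\\
\varphi_g(\tc) & p & q' & 0
\end{array}
$$
Let $w$ be the word~\eqref{eq:word}. Outside the prefixes $H_g$, every run of zeros is longer than $m$. This gives (C1), while (C2) and (C3) are immediate.

Compare the three images using $<_u$ at offset $uD$ and $<_{u'}$ at offset $u'D$. If $p<_up'$, then $\varphi_g(\tb)$ is the largest, and $\varphi_g(\tc)$ is in the middle exactly when $q<_{u'}q'$. Otherwise $\varphi_g(\tb)$ is the smallest, and $\varphi_g(\tc)$ is in the middle exactly when $q'<_{u'}q$. So the middle word is $\varphi_g(\tc)$ if the constraint holds, and $\varphi_g(\ta)$ if it does not.

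For the upper bound, take a tuple of length $\Lambda$ that has the orders of an optimal solution at positions $D,2D,\ldots,ND$, and apply Lemma~\ref{lem:few}. For the lower bound, let $K$ have any length and fix an even $i\le t-3$. The orders used by $K$ at the positions $\Lambda|C_i|+uD$, for $1\le u\le N$, violate at least $v$ constraints. Each of these gives a bad pair $(g,i)$. There are more than $\log m$ choices of $i$, and Lemma~\ref{lem:many} applies.
\end{proof}

\begin{theorem}\label{th:ternary}
There is a constant $c>0$ such that it is NP-hard to approximate $\min_Kr_K(w)$ within $c\log n$ for words $w$ over three letters, with or without an additional end-of-string symbol.
\end{theorem}

\begin{proof}
By the PCP theorem~\cite{ALMSS98}, for some $\varepsilon>0$ it is NP-hard to distinguish the satisfiable 3-CNF formulas with $M$ clauses from those in which every assignment falsifies at least $\varepsilon M$ clauses.

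Introduce one new variable $F$. Replace each clause $l_1\vee l_2\vee l_3$ with the triples $(l_1,l_2,y)$ and $(\neg y,l_3,F)$, where $y$ is a new variable for that clause. A triple is satisfied if its three values are not all equal. Complementing all the variables preserves this property, so we may assume that $F$ is false. Then $y$ can be chosen to satisfy both triples if and only if the clause is true.

We now define a comparison system over $\{0,1,2\}$. Each variable gets an unknown order, and it is considered true if $0$ precedes $1$. Thus every literal is a comparison. Each triple gets a further unknown order $<$, numbered after those of the variables. Three constraints state that the literals of the triple are equivalent to $0<1$, $1<2$ and $2<0$, respectively. On these comparisons, the six orders of $\{0,1,2\}$ give exactly the six patterns of values that are not all equal.

The system has $m=6M$ constraints. In the first case $v=0$, and in the second $v\ge\varepsilon M$. By Lemma~\ref{lem:transfer}, the minimum number of runs is $O(m)$ in the first case and $\Omega(m\log m)$ in the second. Since $n=m^{O(1)}$, the theorem follows.
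\end{proof}

\section{Efficient approximation for binary words}

In this section we show that the third letter in Theorem~\ref{th:ternary} is essential. We use the randomized polynomial-time algorithm of Agarwal et al.~\cite{ACMM05} for \textsc{Min 2CNF Deletion}. Given a 2-CNF formula on $N$ variables, it finds an assignment that falsifies at most $O(\sqrt{\log N})$ times the minimum possible number of clauses.

\begin{theorem}\label{th:binary}
Given a primitive word $w\in\{0,1\}^n$ and $k\le n$, we can find in randomized polynomial time a $k$-tuple $K$ for which $r_K(w)$ is within a factor $O(\sqrt{\log n})$ of the minimum over all $k$-tuples.
\end{theorem}

\begin{proof}
Write $y_i=0$ if the $i$-th order of $K$ is $0<1$, and $y_i=1$ otherwise. Consider the tree $T$ and the exits from the proof of Theorem~\ref{th:upper}. A leaf of $T$ has two exits, a node with one child has at most one, and a node with two children has none. The nodes with one child form at most $2\kappa$ maximal paths.

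Let $xc$ be an exit on one of these paths. Its \emph{side} is $c\oplus y_{|x|\bmod k}$. The side is $0$ if $I(xc)$ precedes the interval of the child of $x$ in $T$, and $1$ if it follows it. The exits of a path that have the same side occupy consecutive intervals, in order of increasing or decreasing depth. The \emph{literal} of an exit is the exclusive or of its side and its colour. It is a variable $y_i$ or its negation.

Along each path, split the exits into maximal \emph{groups} of consecutive exits with the same colour. For each two consecutive groups, consider the condition that all their literals have the same value. Let $V(K)$ be the number of conditions that fail. We claim that
\begin{equation}\label{eq:V}
V(K)\le r_K(w)\le2V(K)+6\kappa .
\end{equation}

If a condition fails, some exit of the first group and some exit of the second have literals of different value. Their colours differ, so they have the same side. On that side, the deepest exit of the first group is adjacent to the shallowest exit of the second. This is a run boundary, and different conditions give different boundaries. The first inequality follows.

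For the second one, cut each path between any two groups whose condition fails. This leaves at most $V(K)+2\kappa$ pieces. Either a piece is a single group, or all its literals have the same value. In both cases the exits on each of its two sides have a single colour. Adding the at most $2\kappa$ exits of the leaves, we get~\eqref{eq:V}.

Finally, for each condition with literals $z_1,\ldots,z_d$, take two new variables $u,u'$ and the clauses $z_j\to u$, $u\to u'$ and $u'\to z_j$, for $1\le j\le d$. If the condition holds, these clauses can all be satisfied. If it fails, at least one of them is false, and exactly one is false when $u=1$ and $u'=0$. There are at most $n$ exits, so the formula has $O(n)$ variables. The algorithm of~\cite{ACMM05} thus returns a tuple $K$ with $V(K)=O(\sqrt{\log n})\,V(K^*)$, where $K^*$ minimizes the number of runs. By~\eqref{eq:V} and Lemma~\ref{lem:lower}, $r_K(w)=O(\sqrt{\log n})\,r_{K^*}(w)$.
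\end{proof}

Any two rows differ within their first $n$ symbols, so the case $k=n$ covers tuples of unrestricted length.

\begin{remark}
For binary words, approximating $\min_K r_K(w)$ within any constant factor is Unique-Games-hard. Indeed, for every small $\eta>0$, it is Unique-Games-hard to distinguish the graphs with $m$ edges in which some cut misses at most $\eta m$ edges from those in which every cut misses at least $\sqrt\eta\,m/2$ edges~\cite{KKMO07}. Represent an edge $\{u,u'\}$ by the constraint $0<_u1\iff1<_{u'}0$. By Lemma~\ref{lem:transfer}, the minimum number of runs is $O(m+\eta m\log m)$ in the first case and $\Omega(\sqrt\eta\,m\log m)$ in the second.
\end{remark}

The exact approximation threshold for binary words remains open. Moreover, the words in our reductions are highly repetitive under every order. We do not know whether the best alphabet order can be approximated within $o(\log n)$ when the minimum number of runs is $\Theta(n/\log n)$.

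\end{document}
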